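\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\findim}{fin.dim}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\defect}{def}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dep}{dep}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\bm\varepsilon}
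\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Nakayama algebras and closed walks]{Nakayama algebras of finite global dimension and closed walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the cyclic Nakayama algebras of finite global dimension by an explicit bijection with closed walks on the positive integers whose maximum is more than twice their minimum. The global dimension is the maximum of the walk minus one, and passing to the syzygy filtered algebra deletes the peaks of the walk and lowers it by one. As an application, we count these algebras, which solves a problem of Kl\'asz, Marczinzik, Mellit, Rubey and Stump. We also obtain the exact distribution of their global dimension and its limit law. For linear Nakayama algebras the same construction gives a bijection with Dyck paths that was asked for by Rubey. Additionally, we determine the distribution of the finitistic dimension when the global dimension is infinite.
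\end{abstract}
\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

W. Gustafson proved in \cite{gus} that a Nakayama algebra of finite global dimension with $n$ simple modules has global dimension at most $2n-2$ and Loewy length at most $2n-1$. Hence there are only finitely many such algebras of each rank $n$. The connected linear ones are parametrized by Dyck paths. For cyclic ones, finiteness of the global dimension can be tested by the Cartan determinant \cite{bfvz}, by the resolution quiver \cite{rin13,shen}, or by the relation complex \cite{hi}. These tests apply to one algebra at a time, and they do not provide a list.

V. Kl\'asz, R. Marczinzik, A. Mellit, M. Rubey and C. Stump point out in \cite{kmmrs} that no explicit classification of the cyclic Nakayama algebras of finite global dimension is known, and they state the enumeration of these algebras as an open problem. They settle the case in which all indecomposable projective modules are sincere. The quasi-hereditary algebras and those of global dimension two were treated earlier in \cite{mrs}. It is also proved in \cite{kmmrs} that the global dimension of connected linear Nakayama algebras is equidistributed with the height of Dyck paths. Finding an explicit bijection behind this equidistribution is a second open problem, posed in \cite{rubey}. In this work we solve both problems by one construction.

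This construction is compatible with the syzygy filtered algebra of a cyclic Nakayama algebra $\Lambda$, introduced by E. Sen in \cite{sen19}:
\begin{align}\label{eq epsilon}
\eps(\Lambda):=\End_\Lambda\Big(\bigoplus_{S\in\cS(\Lambda)}P(\tau S)\Big),
\end{align}
where $\cS(\Lambda)$ is the set of socles of indecomposable projective modules. It is a Nakayama algebra, and its global dimension is smaller by two. E. Sen, G. Todorov and S. Zhu \cite{stz} reversed \eqref{eq epsilon}: they build the algebras with a prescribed syzygy filtered algebra by inserting new vertices. The number of new vertices is the \emph{defect} $\defect\Lambda$, the number of indecomposable injective modules which are not projective. They use the smallest possible insertion to study dominant dimensions. We encode an algebra by a single lattice path, whose peaks correspond to these new vertices.

A \emph{closed walk} of semilength $n$ is a function $W:\Z\to\Z_{\geq0}$ with $|W(t+1)-W(t)|=1$ and $W(t+2n)=W(t)$ for all $t$. Unless stated otherwise, it is considered up to translation of $t$. We write $U$ for an up-step and $D$ for a down-step. A \emph{peak} is an occurrence of $UD$. Our first result is the classification.

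\begin{customthm}{A}\label{thm A}
There is an explicit bijection $\Lambda\mapsto W_\Lambda$ from the isomorphism classes of cyclic Nakayama algebras of rank $n$ and finite global dimension to the closed walks $W$ of semilength $n$ with
\[
\max W>2\min W>0 .
\]
It has the following properties.
\begin{enumerate}
\item $\gldim\Lambda=\max W_\Lambda-1$.
\item $\defect\Lambda$ is the number of peaks in a period of $W_\Lambda$, and $W_{\eps(\Lambda)}$ is obtained by deleting all peaks of $W_\Lambda$ and lowering the result by one.
\item $\min W_\Lambda$ is the least $k$ such that $\eps^k(\Lambda)$ is not cyclic.
\end{enumerate}
\end{customthm}

The walk is defined for products of linear Nakayama algebras as well, and then its minimum is zero. This gives a meaning to (2) when $\eps(\Lambda)$ is not cyclic. The walk determines the projective dimensions of all simple modules, see Theorem \ref{thm general}. Figure \ref{figure 1} shows one walk placed at all allowed heights.

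\begin{figure}[h]
\[
\begin{array}{l|cccc}
\min W & 0&1&2&3\\
\max W & 4&5&6&7\\ \hline
\text{Kupisch series}&(2,2,2,1)&(2,2,2,3)&(3,3,3,4)&(4,5,5,5)\\
\text{Global dimension}&3&4&5&6
\end{array}
\]
\caption{The algebras given by the word $U^4D^4$}
\label{figure 1}
\end{figure}

Call a cyclic word in $U$ and $D$ \emph{balanced} if both letters occur equally often. Its \emph{range} $r(\omega)$ is the maximum minus the minimum of a walk with these steps. Theorem \ref{thm A} leads to the enumeration. Here $\varphi$ is Euler's function.

\begin{customthm}{B}\label{thm B}
The number of cyclic Nakayama algebras of rank $n$ and finite global dimension is
\[
\frac1n\sum_{d\mid n}\varphi(n/d)\left(2^{2d-1}-\binom{2d}{d}\right).
\]
Moreover,
\[
\sum_\Lambda q^{\gldim\Lambda}=\sum_\omega\left(q^{r(\omega)}+q^{r(\omega)+1}+\cdots+q^{2r(\omega)-2}\right),
\]
where $\Lambda$ runs over these algebras and $\omega$ over the balanced cyclic words of length $2n$. A word of range one contributes zero.
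\end{customthm}

A closed formula for each bound on the global dimension is given in Proposition \ref{prop count}. Next, let $\cA_n$ be the set of ordered products of connected linear Nakayama algebras with $n$ simple modules in total.

\begin{customthm}{C}\label{thm C}
There is an explicit bijection $\delta$ from $\cA_n$ to the Dyck paths of semilength $n$ such that $\delta(\Lambda)$ has height $\gldim\Lambda+1$ and returns to the axis once for each factor of $\Lambda$. It induces a bijection from the connected linear Nakayama algebras of rank $n$ to the Dyck paths of semilength $n-1$ which takes the global dimension to the height.
\end{customthm}

Finally, we describe the global dimension of a typical algebra.

\begin{customthm}{D}\label{thm D}
Let $X_n$ be the global dimension of an algebra chosen uniformly from the cyclic Nakayama algebras of rank $n$ and finite global dimension. Then for every $x>0$
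\[
\lim_{n\to\infty}\mathbb P\left(X_n\leq x\sqrt n\right)=2\sum_{j\geq1}(-1)^{j-1}e^{-\pi^2j^2/x^2},
\]
and the mean of $X_n$ is asymptotic to $\frac{\pi}{2}\sqrt{\pi n}$.
\end{customthm}

For linear algebras the mean is asymptotic to $\sqrt{\pi n}$ by \cite{kmmrs} and \cite{bkr}. So the mean in the cyclic case is larger by the factor $\pi/2$.

\subsection{Organization of the paper}
Section \ref{section prelim} fixes the notation for Nakayama algebras, forests and walks. In Section \ref{section reverse}, we encode an algebra by a necklace of pairs of forests, and describe the $\eps$-construction and its reverse in these terms. In Section \ref{section walks}, we turn necklaces into walks and prove Theorems \ref{thm A} and \ref{thm C}. Section \ref{section count} contains the proofs of Theorems \ref{thm B} and \ref{thm D}. Algebras of infinite global dimension are the subject of Section \ref{section infinite}.

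\section{Preliminaries on Nakayama algebras and walks}\label{section prelim}

The material of this section is standard, see \cite{gus,rin21,sen19,stz}. Algebras are given by quivers with relations over a field $\mathbb K$, and modules are finitely generated right modules.

\subsection{Kupisch series and the Gustafson function}

\begin{definition}
A \emph{Kupisch series} of rank $n$ is an $n$-periodic sequence $(c_x)_{x\in\Z}$ of positive integers with $c_x\leq c_{x+1}+1$. We identify it with the function $f(x)=x+c_x$. The functions which arise are the nondecreasing maps $f:\Z\to\Z$ with
\[
f(x)>x,\qquad f(x+n)=f(x)+n .
\]
The algebra $\Lambda_f$ is the path algebra of the quiver with vertices $\Z/n\Z$ and arrows $x\to x+1$, modulo the path of length $c_x$ starting at $x$, for each $x$.
\end{definition}

If all $c_x\geq2$, then $\Lambda_f$ is \emph{cyclic}. Isomorphism classes of cyclic Nakayama algebras correspond to Kupisch series up to translation of the index. If some $c_x=1$, then $\Lambda_f$ is a product of connected linear Nakayama algebras, one for each simple projective module. In this case the translation class of $f$ also records a cyclic order of the factors. From now on, a \emph{Nakayama algebra} means a translation class of Kupisch series. The set $\cA_n$ is the set of series with $c_{n-1}=1$, not taken up to translation.

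For $x<y\leq f(x)$, let $M[x,y)$ be the uniserial module with composition factors $S_x,\ldots,S_{y-1}$ from top to socle. Every indecomposable module has this form. We have $P_x=M[x,f(x))$ and $\Omega M[x,y)=M[y,f(x))$, where $M[y,y)=0$. Define the \emph{merging time}
\[
\nu(x,y):=\inf\{k\geq0\mid f^k(x)=f^k(y)\}\in\Z_{\geq0}\cup\{\infty\}.
\]
Since $f$ is nondecreasing,
\begin{align}\label{eq sandwich}
\nu(x,z)=\max\{\nu(x,y),\nu(y,z)\}\qquad\text{for }x\leq y\leq z .
\end{align}

\begin{lemma}\label{lem pdim}
$\pdim M[x,y)=\min\{2\nu(x,y)-1,\ 2\nu(y,f(x))\}$.
\end{lemma}
\begin{proof}
Put $x_0=x$, $x_1=y$ and $x_{i+2}=f(x_i)$. Then $\Omega^iM[x,y)=M[x_i,x_{i+1})$ up to the first $i$ with $x_i=x_{i+1}$, and the projective dimension is $i-1$. For $i=2k$ this equation reads $f^k(x)=f^k(y)$. For $i=2k+1$ it reads $f^k(y)=f^k(f(x))$.
\end{proof}

\subsection{The syzygy filtered algebra}

\begin{lemma}\label{lem epsilon}
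Let $\Lambda=\Lambda_f$ be cyclic. Then $\eps(\Lambda)$ is the Nakayama algebra given by the restriction of $f$ to the ordered set $f(\Z)\cong\Z$. Moreover, $\defect\Lambda$ is the number of residue classes modulo $n$ outside $f(\Z)$.
\end{lemma}
\begin{proof}
The socle of $P_x$ is $S_{f(x)-1}$, and its Auslander-Reiten translate is $S_{f(x)}$. So $\eps(\Lambda)=e\Lambda e$, where $e$ is the sum of the idempotents at the vertices in $f(\Z)$. The nonzero paths in $e\Lambda e$ starting at $y$ correspond to the points of $f(\Z)$ in $[y,f(y))$. This proves the first claim. The injective envelope of a simple module is projective exactly when that simple module lies in $\cS(\Lambda)$, which gives the second.
\end{proof}

\subsection{Forests and arches}

A \emph{forest} is a finite, possibly empty, sequence of rooted plane trees. Roots have depth one. We write $|F|$ for the number of vertices of $F$ and $\hgt F$ for the largest depth of a vertex, with $\hgt\emptyset=0$. For a vertex $v$, let $h(v)$ be the largest number of edges on a path from $v$ to a descendant. Thus $v$ is a leaf if and only if $h(v)=0$.

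The \emph{contour} of a forest is defined recursively. If deleting the roots of its trees leaves the forests $F_1,\ldots,F_k$, with contours $C_1,\ldots,C_k$, then the contour is $UC_1D\cdots UC_kD$. This is the usual bijection from forests to Dyck paths, and it preserves the height.

\begin{definition}
Let $W$ be a closed walk. Consider an up-step from height $d-1$ to height $d$. The part of $W$ from this step to the next return to height $d-1$ is an \emph{arch} $v$. Its \emph{altitude} is $d(v):=d$, and we put
\[
h(v):=(\text{the maximum of $W$ on $v$})-d(v).
\]
The arches of altitude $d+1$ inside $v$ are the \emph{children} of $v$.
\end{definition}

Every step is the first or the last step of exactly one arch, so a period of a walk of semilength $n$ has $n$ arches. An arch is the contour of a tree. The arches inside it correspond to the vertices of that tree, and the two meanings of $h$ agree. The peaks are the arches with $h=0$.

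\section{Necklaces and the $\varepsilon$-construction}\label{section reverse}

Throughout this section $\Lambda=\Lambda_f$ has rank $n$. We study the graph on $\Z$ with arrows $x\to f(x)$. It covers Ringel's resolution quiver \cite{rin13}. In the linear case it is the periodic version of the tree used in \cite{kmmrs}.

\subsection{The spine}

By Lemma \ref{lem epsilon}, repeated use of $\eps$ leads to the sets $f^k(\Z)$. They form a decreasing chain of nonempty $n$-periodic sets, which is constant from $k=n$ on. We call $\Sigma:=f^n(\Z)$ the \emph{spine}.

Since $f(\Sigma)=\Sigma$, the map $f$ permutes the finite set $\Sigma/n\Z$. So it restricts to an increasing bijection of $\Sigma$. If we list $\Sigma$ increasingly as $(s_j)_{j\in\Z}$, there are therefore $m,w\geq1$ with
\[
s_{j+m}=s_j+n,\qquad f(s_j)=s_{j+w}.
\]
We call $w$ the \emph{stride} of $\Lambda$.

For $x\in\Z$ there is a unique $j$ with $f^n(x)=f^n(s_j)$. We call $\lambda(x):=j$ the \emph{level} of $x$. The function $\lambda:\Z\to\Z$ is nondecreasing and surjective, and
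\begin{align}\label{eq level}
\lambda(f(x))=\lambda(x)+w,\qquad \nu(x,y)<\infty\iff\lambda(x)=\lambda(y).
\end{align}
Put $\dep x:=\nu(x,s_{\lambda(x)})$. This is the least $k$ with $f^k(x)\in\Sigma$.

The first part of the next lemma is a form of Shen's criterion \cite{shen}.

\begin{lemma}\label{lem stride}
The global dimension of $\Lambda$ is finite if and only if $w=1$. If $w\geq2$, then $\Lambda$ is cyclic.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem pdim} and \eqref{eq level} to $S_x=M[x,x+1)$. If $\lambda(x+1)=\lambda(x)$, then $\pdim S_x$ is finite and odd. Otherwise $\lambda(x+1)=\lambda(x)+1$. Then $\pdim S_x$ is finite and even for $w=1$, and infinite for $w\geq2$. The second case occurs for some $x$. For $w\geq2$ no simple module has projective dimension zero.
\end{proof}

\subsection{Necklaces}

The \emph{children} of $y\in\Z$ are the elements of $f^{-1}(y)$, in their natural order. The vertex $s_j$ has exactly one child on the spine, namely $s_{j-w}$. The children smaller than $s_{j-w}$, together with all their descendants, form a forest $L_j$. The larger ones and their descendants form a forest $R_j$. These forests are finite, because $f$ has finite fibres and $f^n(\Z)=\Sigma$.

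Let $x\notin\Sigma$ and $k=\dep x$. Since $f$ is nondecreasing, $x$ is a vertex of depth $k$
\begin{align}\label{eq side}
\text{in }L_{\lambda(x)+kw}\ \text{ if }x<s_{\lambda(x)},\qquad\text{in }R_{\lambda(x)+kw}\ \text{ if }x>s_{\lambda(x)} .
\end{align}

\begin{definition}
A \emph{bead} is a pair $B=(L,R)$ of forests, and its \emph{size} is $1+|L|+|R|$. A \emph{necklace} of size $n$ is a sequence $(B_j)_{j\in\Z}$ of beads which has a period $m$ such that the sizes of $B_1,\ldots,B_m$ add up to $n$. It is considered up to translation of the index. The \emph{necklace of} $\Lambda$ is the sequence $B_j=(L_j,R_j)$.
\end{definition}

\begin{proposition}\label{prop necklace}
For each $w\geq1$, taking the necklace is a bijection from the Nakayama algebras of rank $n$ and stride $w$ to the necklaces of size $n$.
\end{proposition}
\begin{proof}
We construct the inverse. Given a necklace, let $X$ consist of symbols $s_j$ and the vertices of all $L_j$ and $R_j$, for $j\in\Z$. Let $f:X\to X$ send $s_j$ to $s_{j+w}$, the roots of $L_j$ and $R_j$ to $s_j$, and every other vertex to its parent. Order the fibre over $s_j$ by listing the roots of $L_j$, then $s_{j-w}$, then the roots of $R_j$. The other fibres are ordered by the plane structure.

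Give $s_j$ the level $j$, and give a vertex of depth $k$ in $L_j$ or $R_j$ the level $j-kw$. The forests have bounded height. Hence each level is finite and nonempty, and some power of $f$ maps it to one point. For $x\neq y$, declare $x<y$ in the following two cases:
\begin{enumerate}[label=\roman*)]
\item the level of $x$ is smaller than that of $y$;
\item the levels agree and, for the largest $k$ with $f^k(x)\neq f^k(y)$, the element $f^k(x)$ precedes $f^k(y)$ in their common fibre.
\end{enumerate}
On each level this is a lexicographic order. So $X$ is totally ordered and isomorphic to $\Z$. The map $f$ is nondecreasing, and $f(x)>x$ since $f$ raises the level. Replacing $j$ by $j+m$ defines an increasing bijection of $X$ which commutes with $f$, raises levels and has $n$ orbits. So it is translation by $n$.

Thus $f$ is a Kupisch series of rank $n$. Its spine is $\{s_j\}$, its stride is $w$, and its necklace is the given one. Conversely, for any Kupisch series the order of $\Z$ satisfies i) and ii), because $\lambda$ and $f$ are nondecreasing. So the series is recovered from its necklace and its stride.
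\end{proof}

\begin{corollary}\label{cor prune}
Let $\Lambda$ be cyclic. Then $\eps(\Lambda)$ has the same stride as $\Lambda$, and its necklace is obtained by deleting the leaves of all forests. The number of leaves in a period is $\defect\Lambda$.
\end{corollary}
\begin{proof}
The leaves are exactly the integers outside $f(\Z)$. Now use Lemma \ref{lem epsilon}.
\end{proof}

\begin{remark}
In this language, the reverse construction of \cite{stz} attaches new leaves so that each old leaf receives at least one. In the defect invariant case each old leaf receives exactly one, and nothing else is attached. Proposition \ref{prop necklace} performs all the successive reverse steps at once, starting from the spine.
\end{remark}

\subsection{Projective dimensions of simple modules}

\begin{definition}
For a necklace $(B_j)$, put
\[
\rho_j:=\max\{\hgt L_j,\ \hgt R_j-1\},\qquad \sigma_j:=\max_{i\geq0}\,(\rho_{j+i}-i).
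\]
\end{definition}

These numbers are nonnegative, and $(\sigma_j)$ satisfies
\begin{align}\label{eq recursion}
\sigma_j=\max\{\rho_j,\ \sigma_{j+1}-1\}.
\end{align}
Iterating \eqref{eq recursion} shows that $(\sigma_j)$ is its only bounded solution.

\begin{proposition}\label{prop simples}
Suppose that $w=1$. The multiset of projective dimensions of the simple $\Lambda$-modules consists of
\begin{enumerate}
\item the numbers $2\sigma_j$ for $1\leq j\leq m$, and
\item the numbers $2h(v)+1$, for the vertices $v$ of $L_j$ and $R_j$ with $1\leq j\leq m$.
\end{enumerate}
Moreover, $S_x$ is projective if and only if $x$ is the last element of a level $j-2$ with $\sigma_j=0$.
\end{proposition}
\begin{proof}
By the proof of Lemma \ref{lem stride}, $\pdim S_x$ is even exactly when $x$ is the last element of its level.

\emph{Odd values.} As $f^k$ is nondecreasing, the number of classes $x$ modulo $n$ with $f^k(x)\neq f^k(x+1)$ equals $|f^k(\Z)/n\Z|$. Exactly $m$ of these classes have $\nu(x,x+1)=\infty$. By Lemma \ref{lem pdim}, the others give the simple modules of odd projective dimension at least $2k+1$. On the other hand, $f^k(\Z)$ consists of the spine and the forest vertices with $h(v)\geq k$. Comparing the two counts for all $k\geq0$ gives (2).

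\emph{Even values.} Let $x$ be the last element of level $j-1$, and let $y=x+1$. Then $y\leq s_j\leq f(x)$. By Lemma \ref{lem pdim} and \eqref{eq sandwich},
\[
\pdim S_x=2\max\{\dep y,\ \dep f(x)\}.
\]
By \eqref{eq sandwich}, $y$ has the largest depth among the elements of level $j$ which are at most $s_j$. Likewise, $x$ has the largest depth among the elements of level $j-1$ which are at least $s_{j-1}$. So \eqref{eq side} gives
\[
\dep y=\max\{i\geq0\mid\hgt L_{j+i}\geq i\},\qquad
\dep x=\max\{i\geq0\mid\hgt R_{j-1+i}\geq i\}.
\]
Since $\dep f(x)=\max\{\dep x-1,0\}$, we obtain
\[
\pdim S_x=2\alpha_j,\qquad\text{where }\alpha_j:=\max\{i\geq0\mid\rho_{j+i}\geq i\}.
\]
For every $k\geq 0$, we have $\alpha_j\geq k$ if and only if $\sigma_{j+k}\geq k$. So the $m$-periodic sequences $(\alpha_j)$ and $(\sigma_j)$ take each value equally often in a period. This gives (1). The case $k=1$ shows that $\alpha_j=0$ if and only if $\sigma_{j+1}=0$, which is the last claim.
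\end{proof}

\section{From necklaces to closed walks}\label{section walks}

The condition for a necklace of stride one to give a cyclic algebra is that all $\sigma_j$ are positive. This condition involves many beads at once. We now reassemble the beads into a walk, in such a way that $\sigma_j$ becomes a height.

\subsection{Heavy and light arches}

\begin{definition}
An arch $v$ is \emph{heavy} if $h(v)\geq d(v)-1$, and \emph{light} otherwise. A closed walk $W$ is \emph{admissible} if $\max W>2\min W$.
\end{definition}

An arch containing a heavy arch is heavy, since it has larger $h$ and smaller $d$. Equivalently, all arches inside a light arch are light.

\begin{lemma}
A closed walk is admissible if and only if it has a heavy arch.
\end{lemma}
\begin{proof}
Let $\mu=\min W$. A heavy arch $v$ gives $\max W\geq d(v)+h(v)\geq2d(v)-1\geq2\mu+1$. Conversely, if $\max W\geq2\mu+1$, then an arch of altitude $\mu+1$ which contains a highest point has $h\geq\mu$. So it is heavy.
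\end{proof}

Let $W$ be admissible. List its heavy arches as $(v_j)_{j\in\Z}$, in the order of their first steps, and put $d_j=d(v_j)$. We call $j$ \emph{terminal} if $v_j$ has no heavy child. If $j$ is not terminal, then $v_{j+1}$ is the first heavy child of $v_j$, and $d_{j+1}=d_j+1$. If $j$ is terminal, then $d_{j+1}\leq d_j$.

Call the first and the last step of a heavy arch \emph{heavy steps}. The part of $W$ between two consecutive heavy steps is a concatenation of light arches, so it is the contour of a forest. Let $F_j$ be the forest just before the first step of $v_j$. Let $G_j$ be the forest just before the last step of $v_j$. The roots of $F_j$ are light of altitude $d_j$, and those of $G_j$ are light of altitude $d_j+1$. If $j$ is terminal, then $h(v_j)=\hgt G_j$. Therefore
\begin{align}\label{eq bounds}
\hgt F_j\leq d_j-1,\qquad\hgt G_j\leq d_j,\qquad\hgt G_j\geq d_j-1\ \text{ for terminal }j .
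\end{align}

\begin{definition}\label{def beads of walk}
The \emph{necklace of} $W$ is given by
\[
(L_j,R_j):=\begin{cases}(G_j,F_j)&\text{if $j$ is terminal and }\hgt G_j=d_j-1,\\ (F_j,G_j)&\text{otherwise.}\end{cases}
\]
\end{definition}

Each arch is either some $v_j$ or a vertex of exactly one of these forests. So the size of the necklace is the semilength of $W$.

\begin{lemma}\label{lem sigma}
For the necklace of $W$ we have $\sigma_j=d_j-1$.
\end{lemma}
\begin{proof}
By \eqref{eq bounds}, $\rho_j\leq d_j-1$ for all $j$. If $j$ is not terminal, then $d_j-1=d_{j+1}-2$. If $j$ is terminal, then $\hgt L_j=d_j-1$ or $\hgt R_j=d_j$, so $\rho_j=d_j-1>d_{j+1}-2$. In both cases $d_j-1=\max\{\rho_j,d_{j+1}-2\}$. Hence $(d_j-1)$ is a bounded solution of \eqref{eq recursion}.
\end{proof}

\subsection{The bijection}

\begin{proposition}\label{prop walk}
Definition \ref{def beads of walk} is a bijection from the admissible closed walks of semilength $n$ to the necklaces of size $n$. It satisfies $\min W=\min_j\sigma_j$.
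\end{proposition}
\begin{proof}
Given a necklace, we build a walk in three steps.

\emph{Step 1.} Put $d_j=\sigma_j+1$. By \eqref{eq recursion}, $1\leq d_{j+1}\leq d_j+1$. Let $W_0$ be the periodic walk whose $j$-th up-step ends at height $d_j$ and is followed by exactly $d_j+1-d_{j+1}$ down-steps. Its minimum is $\min_j\sigma_j$. Let $u_j$ be the arch which begins with the $j$-th up-step. Call $j$ terminal if $d_{j+1}\leq d_j$, that is, if $u_j$ has no child.

\emph{Step 2.} Put
\[
(F_j,G_j):=\begin{cases}(R_j,L_j)&\text{if $j$ is terminal and }\hgt R_j<d_j,\\ (L_j,R_j)&\text{otherwise.}\end{cases}
\]
We always have $\rho_j\leq\sigma_j$, so $\hgt L_j\leq d_j-1$ and $\hgt R_j\leq d_j$. For terminal $j$, \eqref{eq recursion} forces $\rho_j=d_j-1$. So in the first case $\hgt L_j=d_j-1$. It follows that \eqref{eq bounds} holds. It also follows that the first case occurs exactly when $j$ is terminal and $\hgt G_j=d_j-1$.

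\emph{Step 3.} Insert the contour of $F_j$ just before the first step of $u_j$, and the contour of $G_j$ just before its last step. The result is a closed walk $W$ of semilength $n$, with the same minimum as $W_0$.

By the upper bounds in \eqref{eq bounds}, the roots of the inserted forests are light. Hence all inserted arches are light. By the lower bound, $u_j$ becomes heavy for terminal $j$. Every $u_j$ contains an arch with terminal index, so every $u_j$ becomes heavy. Thus $W$ is admissible, its heavy arches are the $u_j$, and its forests are the $F_j$ and $G_j$. By the last sentence of Step 2, its necklace is the given one.

Conversely, start with an admissible walk and apply the three steps to its necklace. By Lemma \ref{lem sigma}, Step 1 recovers the walk formed by the heavy steps, and with it the terminal indices. For terminal $j$, the first case of Definition \ref{def beads of walk} gives $\hgt R_j\leq d_j-1$, and the second gives $\hgt R_j=d_j$. So Step 2 recovers $F_j$ and $G_j$, and Step 3 recovers the walk.
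\end{proof}

\begin{definition}
For a Nakayama algebra $\Lambda$, let $W_\Lambda$ be the admissible walk which has the same necklace as $\Lambda$.
\end{definition}

\begin{lemma}\label{lem max}
Let $W$ be admissible, and put $p(v):=\min\{2d(v)-2,\ 2h(v)+1\}$ for each arch $v$.
\begin{enumerate}
\item $p(v_j)=2\sigma_j$, and $p(v)=2h(v)+1$ if $v$ is light.
\item $\max_vp(v)=\max W-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
An arch is heavy exactly when $2d(v)-2<2h(v)+1$. So (1) follows from Lemma \ref{lem sigma}.

For (2), let $M=\max W$. The integer $p(v)$ is at most the average $d(v)+h(v)-\frac12$ of the two numbers, so $p(v)\leq M-1$. The arches containing a fixed highest point have $d+h=M$, and all altitudes from $\min W+1$ to $M$ occur among them. As $W$ is admissible, $d=\lfloor M/2\rfloor+1$ is one of these altitudes. For this arch, $2d-2=2\lfloor M/2\rfloor$ and $2h+1=2\lceil M/2\rceil-1$ are both at least $M-1$.
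\end{proof}

\begin{theorem}\label{thm general}
The map $\Lambda\mapsto W_\Lambda$ is a bijection from the Nakayama algebras of rank $n$ and finite global dimension to the admissible closed walks of semilength $n$. The multiset of projective dimensions of the simple $\Lambda$-modules is
\[
\big\{\min\{2d(v)-2,\ 2h(v)+1\}\ \big|\ v\text{ is an arch in a period of }W_\Lambda\big\}.
\]
In particular, $\gldim\Lambda=\max W_\Lambda-1$, and the least even projective dimension of a simple module is $2\min W_\Lambda$.
\end{theorem}
\begin{proof}
The bijection is given by Lemma \ref{lem stride} and Propositions \ref{prop necklace} and \ref{prop walk}. The light arches are the vertices of the forests $L_j$ and $R_j$, with the same values of $h$. So the multiset is given by Proposition \ref{prop simples} and Lemma \ref{lem max}(1). The last sentence follows from Lemma \ref{lem max}(2) and $\min W_\Lambda=\min_j\sigma_j$.
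\end{proof}

\subsection{Proofs of Theorems \ref{thm A} and \ref{thm C}}

\begin{proof}[Proof of Theorem \ref{thm A}]
An algebra is cyclic if and only if it has no simple projective module. By Theorem \ref{thm general}, this means $\min W_\Lambda>0$. This gives the bijection and (1).

For (2), note that all arches of $W=W_\Lambda$ have altitude at least two. So heavy arches have $h\geq1$, and the peaks are exactly the leaves of the forests. By Corollary \ref{cor prune}, a period contains $\defect\Lambda$ of them.

Let $W'$ be obtained by deleting all peaks simultaneously and lowering by one. Its arches are the arches of $W$ with $h\geq1$, and both $d$ and $h$ drop by one. Hence heavy arches stay heavy, light ones stay light, and the terminal indices are unchanged. The forests $F_j$ and $G_j$ lose their leaves. For terminal $j$, both $\hgt G_j=h(v_j)$ and $d_j$ drop by one, so the same case of Definition \ref{def beads of walk} applies to $W$ and $W'$. Thus the necklace of $W'$ is that of $W$ with all leaves deleted. Corollary \ref{cor prune} gives $W'=W_{\eps(\Lambda)}$.

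Finally, all $d_j$ drop by one, so $\min W'=\min W-1$. Now (3) follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm C}]
An element of $\cA_n$ is a Kupisch series with a marked integer $x$ such that $S_x$ is projective, up to simultaneous translation. Its global dimension is finite by Lemma \ref{lem stride}. In the same way, a Dyck path of semilength $n$ is a closed walk with a marked zero. Such a walk is automatically admissible.

By Proposition \ref{prop simples}, the integers $x$ with $S_x$ projective correspond to the indices $j$ with $\sigma_j=0$. By Lemma \ref{lem sigma}, these correspond to the heavy arches of altitude one. Every arch of altitude one is heavy, and these arches start exactly at the zeros of $W_\Lambda$. All of these correspondences commute with translations. So the bijection of Theorem \ref{thm general} lifts to a bijection $\delta$ of the marked objects, and it matches simple projective modules with returns to the axis. The height of $\delta(\Lambda)$ is $\max W_\Lambda=\gldim\Lambda+1$.

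The connected algebras correspond to the paths with one return. Removing the first and the last step gives the second bijection.
\end{proof}

\begin{remark}
In \cite[Section 3]{kmmrs}, the set $\cA_n$ is identified with the set of plane trees $T$ on the vertices $0,\ldots,n$, where $f(x)$ is the parent of $x$. It is shown there that the largest distance $g(T)$ between successive vertices equals $\gldim\Lambda+1$. The problem in \cite{rubey} asks for an explicit bijection from plane trees to Dyck paths which takes $g(T)$ to the height. The map $\delta$ is such a bijection. To compute it, take the path $0=s_0<s_1<\cdots<s_m=n$ to the root, read off the forests $L_j,R_j$ at $s_1,\ldots,s_m$, and carry out the three steps in the proof of Proposition \ref{prop walk} for $j=1,\ldots,m$.
\end{remark}

\begin{example}
Let $\Lambda$ have Kupisch series $(c_0,\ldots,c_8)=(2,4,3,3,3,4,3,2,2)$. The spine is $\ldots,0,2,5,9,\ldots$, and the stride is one. We write forests by their contours. The beads at $2,5,9$ are
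\[
(\emptyset,\emptyset),\qquad(UUDD,\emptyset),\qquad(\emptyset,UUDDUUDD).
\]
Hence $\rho=(0,2,1)$ and $\sigma=(1,2,1)$. The walk $W_0$ is $UUDDUD$, starting at height one, and
\[
W_\Lambda=U^4D^4\,U^3D^2U^2D^3 .
\]
The maximum is $5$, so $\gldim\Lambda=4$. The simple modules have projective dimensions $1,1,1,2,2,3,3,3,4$. Deleting the three peaks and lowering by one gives the Dyck path $U^3D^3\,U^2DUD^2$. This is the walk of $\eps(\Lambda)$, whose Kupisch series is $(2,2,1,3,2,1)$. The same pair of algebras appears as an example of a defect invariant reverse in \cite{stz}.
\end{example}

\section{The distribution of the global dimension}\label{section count}

\subsection{Proof of Theorem \ref{thm B}}

A closed walk is determined by its balanced cyclic word $\omega$ and its minimum $\mu$. Its maximum is $\mu+r(\omega)$, so it is admissible if and only if $\mu\leq r(\omega)-1$. Theorem \ref{thm general} therefore has the following consequence.

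\begin{corollary}\label{cor pairs}
The cyclic Nakayama algebras of rank $n$ and finite global dimension correspond bijectively to the pairs $(\omega,\mu)$, where $\omega$ is a balanced cyclic word of length $2n$ and $1\leq\mu\leq r(\omega)-1$. The global dimension is $r(\omega)+\mu-1$.
\end{corollary}

This proves the second formula of Theorem \ref{thm B}. For the first, put
\[
A_k(d):=k\sum_{j\in\Z}\binom{2d}{d+jk}.
\]

\begin{proposition}\label{prop count}
Let $g\geq0$, $a=\lfloor g/2\rfloor$ and $b=\lceil g/2\rceil$. The number of cyclic Nakayama algebras of rank $n$ and global dimension at most $g$ is
\[
\frac1{2n}\sum_{d\mid n}\varphi(n/d)\,E(d,g),
\]
where $E(d,g):=4^d+A_{g+2}(d)-A_{a+2}(d)-A_{b+2}(d)$.
\end{proposition}
\begin{proof}
We first count the walks of semilength $d$ with $0<2\min W<\max W\leq g+1$ as functions, not up to translation. Write $y_+=\max\{y,0\}$. For a balanced word of length $2d$ and range $r$, the number of possible minima is
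\[
\big(\min\{r-1,\ g+1-r\}\big)_+=(g+1-r)_+-(a+1-r)_+-(b+1-r)_+ .
\]
To check this identity, consider the cases $r\leq a+1$ and $r\geq b+1$ separately.

The sum of $(k-r)_+$ over all balanced words of length $2d$ is the number $T_k$ of closed walks of length $2d$ on a path with $k$ vertices. The adjacency matrix of this path has the eigenvalues $2\cos\frac{i\pi}{k+1}$ for $1\leq i\leq k$. Expanding by the binomial theorem gives
\[
T_k=\sum_{i=0}^{k}\Big(2\cos\frac{i\pi}{k+1}\Big)^{2d}-4^d=A_{k+1}(d)-4^d .
\]
So the number of functions is $T_{g+1}-T_{a+1}-T_{b+1}=E(d,g)$.

Now let $\Z/2n\Z$ act by translation on the functions of semilength $n$. A walk has no odd period. For $d\mid n$, there are $\varphi(n/d)$ elements which generate the same subgroup as $2d$, and each of them fixes $E(d,g)$ walks. The claim follows from Burnside's lemma and Theorem \ref{thm A}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm B}]
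Since $r(\omega)\leq n$, the global dimension is at most $2n-2$. Take $g=2n$ in Proposition \ref{prop count}. For $k>d$ we have $A_k(d)=k\binom{2d}{d}$. Hence $E(d,2n)=4^d-2\binom{2d}{d}$ for all $d\mid n$.
\end{proof}

\begin{example}
For $n=1,\ldots,8$ the numbers are $0,1,4,15,52,190,680,2495$. The first distributions are as follows.
\[
\begin{array}{c|l}
n&\sum_\Lambda q^{\gldim\Lambda}\\ \hline
2&q^2\\
3&2q^2+q^3+q^4\\
4&4q^2+4q^3+5q^4+q^5+q^6\\
5&6q^2+12q^3+18q^4+7q^5+7q^6+q^7+q^8
\end{array}
\]
\end{example}

\begin{remark}
A cyclic Nakayama algebra is quasi-hereditary if and only if it has a simple module of projective dimension two \cite{uy}. By Theorem \ref{thm general}, this is the case $\mu=1$ of Corollary \ref{cor pairs}. So these algebras, which were studied in \cite{mrs}, correspond to the balanced cyclic words other than $(UD)^n$, and their global dimension is the range of the word.
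\end{remark}

\subsection{Proof of Theorem \ref{thm D}}

\begin{proof}
Let $n\geq2$ and $N=\binom{2n}{n}$. There are $4^n-2N\geq4^{n-1}$ functions $W$ of semilength $n$ with $\max W>2\min W>0$. Let $Y_n$ be the value of $\max W-1$ for a uniformly chosen one. Only $O(2^n)$ of these functions have a period smaller than $2n$. So the total variation distance between $X_n$ and $Y_n$ is $O(n2^{-n})$. Both variables are at most $2n$, so it suffices to prove the theorem for $Y_n$.

Put
\[
Z_k:=4^{-n}\big(A_k(n)-kN\big)=\frac{2k}{4^n}\sum_{j\geq1}\binom{2n}{n+jk}.
\]
With $a$ and $b$ as in Proposition \ref{prop count}, the proof of that proposition gives
\begin{align}\label{eq tail}
\mathbb P(Y_n>g)=\frac{Z_{a+2}+Z_{b+2}-Z_{g+2}}{1-2N/4^n}.
\end{align}
For $0\leq i\leq n$ we have
\begin{align}\label{eq gauss}
\binom{2n}{n+i}=N\prod_{l=1}^i\Big(1-\frac{2l-1}{n+l}\Big)\leq\frac{4^n}{\sqrt n}\,e^{-i^2/2n}.
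\end{align}
For $i=O(\sqrt n)$, Stirling's formula gives $\binom{2n}{n+i}\sim4^ne^{-i^2/n}/\sqrt{\pi n}$. If $k/\sqrt n\to y>0$, dominated convergence therefore yields
\[
Z_k\longrightarrow\frac{2y}{\sqrt\pi}\sum_{j\geq1}e^{-j^2y^2}.
\]
Take $g=\lfloor x\sqrt n\rfloor$ in \eqref{eq tail}. The values of $y$ are $x/2$, $x/2$ and $x$, so
\begin{align}\label{eq limit}
\mathbb P(Y_n>x\sqrt n)\longrightarrow\frac{2x}{\sqrt\pi}\sum_{j\geq1\text{ odd}}e^{-j^2x^2/4}=\sum_{j\in\Z}(-1)^je^{-\pi^2j^2/x^2}.
\end{align}
The last equality is the Poisson summation formula. This proves the limit law.

For $x\geq1$, both $a+2$ and $b+2$ lie between $x\sqrt n/2$ and $3x\sqrt n$. By \eqref{eq tail} and \eqref{eq gauss},
\[
\mathbb P(Y_n>x\sqrt n)\leq48\,x\sum_{j\geq1}e^{-j^2x^2/8},
\]
and the right hand side is integrable on $[1,\infty)$. So we may integrate \eqref{eq limit} over $x>0$. We obtain
\[
\frac{\mathbb E\,Y_n}{\sqrt n}\longrightarrow\frac4{\sqrt\pi}\sum_{j\geq1\text{ odd}}\frac1{j^2}=\frac{\pi^{3/2}}2 .\qedhere
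\]
\end{proof}

\section{Nakayama algebras of infinite global dimension}\label{section infinite}

\subsection{The finitistic dimension}

By Lemma \ref{lem stride}, the algebras of infinite global dimension are those of stride $w\geq2$. By Corollary \ref{cor prune}, the stride is then the Loewy length of the selfinjective algebra $\eps^n(\Lambda)$. The walk $W_\Lambda$ is still defined, and it computes the finitistic dimension. Other descriptions of this dimension are given in \cite{rin21,sen19}.

\begin{proposition}
For each $w\geq2$, the map $\Lambda\mapsto W_\Lambda$ is a bijection from the cyclic Nakayama algebras of rank $n$ and stride $w$ to the admissible closed walks of semilength $n$, and $\findim\Lambda=\max W_\Lambda-1$. Consequently
\[
\sum_\Lambda q^{\findim\Lambda}=\sum_\omega\left(q^{r(\omega)-1}+q^{r(\omega)}+\cdots+q^{2r(\omega)-2}\right),
\]
where $\omega$ runs over the balanced cyclic words of length $2n$. In particular, this polynomial does not depend on $w$.
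\end{proposition}
\begin{proof}
The bijection is given by Lemma \ref{lem stride} and Propositions \ref{prop necklace} and \ref{prop walk}. Put $\ell=\max_j\hgt L_j$, $\ell'=\max_j\hgt R_j$ and $t=\max\{2\ell,2\ell'-1\}$. We have $\max_j\sigma_j=\max\{\ell,\ell'-1\}$. So Lemma \ref{lem max} gives $\max W_\Lambda-1=t$, and it remains to show that $\findim\Lambda=t$.

Suppose that $M[x,y)$ has finite projective dimension, and apply Lemma \ref{lem pdim}. If the dimension is odd, then $\nu(x,y)\leq\max\{\dep x,\dep y\}\leq\max\{\ell,\ell'\}$, so it is at most $t$. If it is even, then $y\leq f(x)$ lie in one level, with spine vertex $s$. If $y<s$, then $\dep y\leq\ell$. If $f(x)>s$, then $f(x)$ is a vertex of some $R_j$ and is not a leaf, so $\dep f(x)\leq\ell'-1$. By \eqref{eq sandwich},
\[
\nu(y,f(x))\leq\nu\big(\min\{y,s\},\max\{f(x),s\}\big)\leq\max\{\ell,\ell'-1\}.
\]
So the dimension is again at most $t$.

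Conversely, a vertex $y$ of depth $\ell$ in some $L_j$ gives the module $M[s_{\lambda(y)-w},y)$, of projective dimension $2\ell$. A vertex $y$ of depth $\ell'$ in some $R_j$ gives the module $M[s_{\lambda(y)},y)$, of projective dimension $2\ell'-1$. Hence $\findim\Lambda=t$. The formula follows as in Corollary \ref{cor pairs}, now with $0\leq\mu\leq r(\omega)-1$.
\end{proof}

\subsection{A further question}
Let $\Lambda$ be a cyclic Nakayama algebra of finite global dimension. Lowering $W_\Lambda$ by one, without deleting its peaks, gives another admissible walk. The corresponding algebra has the same rank as $\Lambda$, and its global dimension is smaller by exactly one. Figure \ref{figure 1} shows three such steps. We do not know a module theoretic construction of this algebra from $\Lambda$.

\end{document}
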